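\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The optimal regularization of Dotsenko--Fateev integrals}
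\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A20; Secondary 33C70, 55N25, 81T40}

\begin{document}

\begin{abstract}
We regularize Dotsenko--Fateev integrals, with any number of marked points and any number of species of screening charge, by compact integral cycles. For contours arranged in parallel bands, the trigonometric prefactor that we obtain is the smallest possible. For the symmetric integral over the $N$-cube it has $2N$ factors, against $2^{N+1}-2$ in Sussman's regularization. We also show that an integral containing both Virasoro screening charges is a finite sum of products of integrals containing one. The resulting regularization is nondegenerate throughout the Kac table.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\subset\bbC P^1$ be a finite set containing $0,1,\infty$, let $X=\bbC P^1\setminus P$, and let $\calM_N\subset X^N$ be the space of $N$ distinct points of $X$. On $\calM_N$, consider the multivalued form
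\begin{equation}
\omega=\Phi\dd z_1\wedge\cdots\wedge\mathrm{d}z_N,\qquad
\Phi=\prod_{j=1}^N\prod_{p\in P\setminus\{\infty\}}(z_j-p)^{\alpha_{j,p}}\prod_{j<l}(z_l-z_j)^{2\gamma_{j,l}}.
\end{equation}
We write $\lambda$ for the list of exponents and set $\gamma_{l,j}=\gamma_{j,l}$. For $p\in P$ and nonempty $S\subseteq\{1,\dots,N\}$, put
\begin{equation}
\alpha_{j,\infty}=-\sum_{q\neq\infty}\alpha_{j,q}-2\sum_{l\neq j}\gamma_{j,l},\qquad
\alpha_{S,p}=\sum_{j\in S}\alpha_{j,p}+2\sum_{j,l\in S,\ j<l}\gamma_{j,l}.
\end{equation}
Fix the local coordinates $w_p=(z-p)/\epsilon$ and $w_\infty=1/(\epsilon z)$, with $\epsilon>0$ so small that the discs $\{|w_p|\leq1\}$ are disjoint. A \emph{track} is an oriented, piecewise smooth, embedded arc in $X$ made of a compact middle piece, whose interior avoids the discs, and two \emph{ends}. Each end is a radius $\{w_p=re^{i\theta}:0<r\leq1\}$. Both ends may be at the same point $p$. Given pairwise disjoint tracks $e_1,\dots,e_N$, fix branches of $\log(z_j-p)$ and $\log(z_l-z_j)$ on $\sigma=e_1\times\cdots\times e_N$. The \emph{Dotsenko--Fateev integrals} are the meromorphic continuations in $\lambda$ of
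\begin{equation}
I[F](\lambda)=\int_\sigma F\omega,\qquad F\in\calO(\calM_N).
\end{equation}
Here $\calO$ denotes regular functions, so $F$ is a polynomial in the $z_j$, $(z_j-p)^{-1}$ and $(z_l-z_j)^{-1}$. The integrals $I_{\ell,m,n}$ of \cite{Sus23}, which are defined by a $+i0$ prescription on real intervals, are the case $P=\{0,1,\infty\}$, $F=1$; see the example in \S\ref{sec:construction}.

Write $\br{x}=1-e^{2\pi ix}$. Pochhammer's double loop is a compact cycle over which $z^\alpha(1-z)^\beta\dd z$ integrates to $\br{\alpha}\br{\beta}$ times the Beta integral. Sussman \cite{Sus23} extended this to all of the $I_{\ell,m,n}$. He constructed a compact $N$-cycle in the maximal abelian cover of $\calM_N$ over which $\omega$ integrates, up to a nowhere vanishing exponential factor, to
\begin{equation}
\Big[\prod_{p\in\{0,1,\infty\}}\prod_S\br{\alpha_{S,p}}\Big]\,I[1].
\label{eq:sussman}
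\end{equation}
The inner product is over the nonempty sets of variables whose intervals end at $p$.

Such an identity determines the integral only where the prefactor is nonzero. In conformal field theory the exponents take few distinct values, and the prefactor in \eqref{eq:sussman} then has many superfluous zeros. Some of them are at physical parameters. For instance, two screening charges attached to the $(5,1)$ field of the $(5,6)$ minimal model have $\gamma_{1,2}=5/6$ and $\alpha_{1,p}=\alpha_{2,p}=-10/3$. Then $\alpha_{\{1,2\},p}=-5$, and the prefactor vanishes. Our goal is to find the smallest prefactor.

The closest earlier results are the following. Tsuchiya and Kanie \cite{TK} regularized the symmetric Selberg integral by a twisted cycle, assuming that none of $k(\alpha+(k-1)\gamma)$, $k(\beta+(k-1)\gamma)$, $k(k+1)\gamma$ is an integer in the relevant ranges of $k$. See \cite{AK,EM} for the general method. In \cite{Sus24}, Sussman proved that many apparent singularities of the \emph{functions} $I[F]$ on $[0,1]^N$ are removable, for symmetric and for ``DF-symmetric'' integrands. That argument does not supply cycles, and Nakano \cite[\S2.2]{Nak} notes that the Tsuchiya--Kanie cycle is not defined on the whole enlarged domain. For $N=2$, with the same monodromy at all punctures, Bigelow \cite{Big} constructed closed surfaces with reduced prefactors and used unique factorization to prove their integral properties. Factors like the one-color factors below are also familiar from homological models of quantum Verma modules \cite{FW,BM}.

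To state our results, partition $\{1,\dots,N\}$ into consecutive blocks $B_c$ of sizes $N_c$, called \emph{colors}. Let $\Lambda$ be the vector space of those $\lambda$ whose entries depend only on colors, and denote these entries by $\alpha_{c,p}$ and $\gamma_{c,d}$. The entry $\gamma_{c,c}$ is absent if $N_c=1$. Let $\frakS$ be the group of color-preserving permutations, and call $F$ \emph{symmetric} if it is $\frakS$-invariant. Let $\widehat{\calM}$ be the maximal abelian cover of $\calM=\calM_N/\frakS$. As explained in \S\ref{sec:cover}, $\omega$ is single-valued on $\widehat\calM$, and the group ring of the deck group is the following ring of functions on $\Lambda$:
\begin{equation}
R=\bbZ\big[e^{\pm2\pi i\alpha_{c,p}},\ e^{\pm2\pi i\gamma_{c,c}},\ e^{\pm4\pi i\gamma_{c,d}}\ :\ p\neq\infty,\ c<d\big].
\end{equation}
The \emph{content} of $S$ is $\bk=(k_c)_c$, where $k_c=|S\cap B_c|$. On $\Lambda$, the form $\alpha_{S,p}$ depends only on $\bk$ and $p$, and we denote it by $\alpha_{\bk,p}$. Call $\bk$ \emph{mixed} if at least two of its entries are nonzero. Let $N_{c,p}$ be the number of tracks of color $c$ having an end at $p$, let $\mathbf N_p=(N_{c,p})_c$, and define
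\begin{equation}
\Delta=\prod_{p\in P}\bigg(\prod_c\prod_{k=1}^{N_{c,p}}\br{\alpha_{c,p}+(k-1)\gamma_{c,c}}\prod_{\substack{\bk\leq\mathbf N_p\\ \bk\text{ mixed}}}\br{\alpha_{\bk,p}}\bigg)\in R.
\end{equation}
We call the tracks \emph{banded} if, for each color, the tracks of that color run side by side, with the same orientation, along a strip in $X$ that joins two distinct points of $P$ and meets no other track. Our main result is:

\begin{theorem}\label{thm:A}
Fix any disjoint tracks and any coloring.
\begin{enumerate}
\item[(a)] There is a unique $\Gamma\in H_N(\widehat\calM;\bbZ)$ such that
\begin{equation}
\int_\Gamma F\omega=\Delta\cdot I[F]\qquad\text{on }\Lambda
\label{eq:main}
\end{equation}
for all symmetric $F\in\calO(\calM_N)$.
\item[(b)] Suppose that the tracks are banded. If $\Gamma'\in H_N(\widehat\calM;\bbZ)$ and $\Delta'\in R$ also satisfy \eqref{eq:main} for all symmetric $F$, then $\Delta'=r\Delta$ and $\Gamma'=r\Gamma$ for some $r\in R$.
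\end{enumerate}
\end{theorem}

For the cube $[0,1]^N$ with one color, write $\alpha,\beta$ for the exponents at $0,1$. The $2^{N+1}-2$ factors in \eqref{eq:sussman} are then replaced by the $2N$ factors of
\[
\Delta=\prod_{k=1}^N\br{\alpha+(k-1)\gamma}\br{\beta+(k-1)\gamma}.
\]
For a fixed number of colors, the number of factors at each marked point is polynomial in $N$. At the other extreme, if every variable has its own color, then $\Delta$ is the prefactor in \eqref{eq:sussman}, and (b) shows that it cannot be improved. In that case it is enough to assume \eqref{eq:main} for $F=1$, because every $F\omega$ is a linear combination of translates of $\omega$ in $\lambda$ by periods of $R$.

The Virasoro minimal models involve two colors $\pm$, whose variables we denote by $x_j$ and $y_l$. Their exponents lie in the \emph{DF family}
\begin{equation}
\gamma_{+,+}=\gamma,\quad\gamma_{-,-}=1/\gamma,\quad\gamma_{+,-}=-1,\quad\alpha_{+,p}=a_p,\quad\alpha_{-,p}=-a_p/\gamma\quad(p\neq\infty),
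\label{eq:DF}
\end{equation}
where $\gamma\neq0,1$. Let $A=\bbC[\gamma,\gamma^{-1},(\gamma-1)^{-1},(a_p)_{p\neq\infty}]$ and $Y=\calM_{N_+}\times\calM_{N_-}$. Following \cite{Sus24}, call a symmetric $F\in A\otimes\calO(Y)$ \emph{DF-symmetric} if $(\partial_{x_j}+\gamma\partial_{y_l})F=0$ on $\{x_j=y_l\}$ for all $j,l$. Examples are the polynomials in the sums $\gamma\sum_jx_j^n-\sum_ly_l^n$, $n\in\bbZ$, which arise from Heisenberg descendants. Let $\omega_\pm,I_\pm,\Delta_\pm,\Gamma_\pm$ be the one-color objects obtained by keeping only the variables of color $\pm$. On the DF family, all of the mixed factors of $\Delta$ can be dropped:

\begin{theorem}\label{thm:B}
For each DF-symmetric $F$, there is a finite sum $\widetilde F=\sum_nc_nF_n^+(x)F_n^-(y)$, with $c_n\in A$ and symmetric $F_n^\pm\in\calO(\calM_{N_\pm})$, such that for every choice of disjoint tracks
\begin{equation}
I[F]=\sum_nc_n\,I_+[F_n^+]\,I_-[F_n^-],\qquad
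\int_{\Gamma_+\times\Gamma_-}\widetilde F\,\omega_+\wedge\omega_-=\Delta_+\Delta_-\,I[F]
\label{eq:decouple}
\end{equation}
on the DF family. In particular, $\Delta_+\Delta_-I[F]$ is holomorphic there.
\end{theorem}

\begin{corollary}
Let $\gamma=\mathsf u/\mathsf v$ for coprime integers $\mathsf u,\mathsf v\geq2$. Suppose that each point $p$ at which a track ends is finite and has $a_p=(1-r_p)\gamma+s_p-1$, for integers satisfying $N_{+,p}<r_p<\mathsf v$ and $N_{-,p}<s_p<\mathsf u$. Then $\Delta_+\Delta_-\neq0$. So $I[F]$ is finite, and \eqref{eq:decouple} expresses it as an integral over a compact cycle.
\end{corollary}
\begin{proof}
The factors are $\br{(k-r_p)\gamma}$ with $1\leq k<r_p$ and $\br{(k-s_p)/\gamma}$ with $1\leq k<s_p$. None of them vanishes, since $0<r_p-k<\mathsf v$ and $0<s_p-k<\mathsf u$.
\end{proof}

These bounds allow every field in the Kac table, with the numbers of screening contours used in Felder's screened vertex operators \cite{Fel}. The corollary applies to any number of such fields.

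\begin{remark}
Unlike \cite{Sus23}, we produce $\Gamma$ as a homology class, without exhibiting a closed manifold that parametrizes it. As there, it can be supported in the configuration space of $X$ minus any disjoint closed discs about the points of $P$, since that space is homotopy equivalent to $\calM$ by inclusion. We claim optimality only in the setting of Theorem~\ref{thm:A}(b). Theorem~\ref{thm:B} changes the integrand as well as the cycle.
\end{remark}

\section{Cycles on the monodromy cover}\label{sec:cover}

Encode the variables of color $c$ as the roots of a monic polynomial $f_c$. This identifies $\calM$ with the complement in $\bbC^N$ of the irreducible hypersurfaces defined by the values $f_c(p)$ for $p\neq\infty$, the discriminants of the $f_c$ with $N_c\geq2$, and the resultants of the pairs $f_c,f_d$. Hence $\calM$ is a smooth affine variety, and $H_1(\calM;\bbZ)$ is freely generated by the meridians of these hypersurfaces.

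The Jacobian of the map from roots to coefficients is a product of square roots of the discriminants. So, for $\lambda\in\Lambda$, the form $\omega$ descends to a multivalued form on $\calM$, which the three kinds of meridian multiply by
\[
e^{2\pi i\alpha_{c,p}},\qquad-e^{2\pi i\gamma_{c,c}},\qquad e^{4\pi i\gamma_{c,d}}.
\]
This identifies $\bbZ[H_1(\calM;\bbZ)]$ with $R$. We fix a lift of $\sigma$ to $\widehat\calM$, and we normalize $\omega$ on $\widehat\calM$ by the branch chosen on $\sigma$. Chains on $\widehat\calM$ form free $R$-modules, and integration of $F\omega$ is $R$-linear.

We use two standard facts.
\begin{itemize}
\item A smooth affine variety of dimension $N$ is homotopy equivalent to a CW complex of dimension at most $N$ \cite[Thm.\ 7.2]{Mil}.
\item Let $\phi$ be a product of complex powers of invertible regular functions on a smooth affine variety. Then the complex of regular forms with differential $\mathrm d+\mathrm d\log\phi\wedge$ computes the cohomology of the associated local system \cite[Thm.\ II.6.2]{Del}.
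\end{itemize}
By the second fact, for each fixed $\lambda\in\Lambda$, a class in the twisted homology $H_N(\calM;\bbC_\lambda)$ is zero if it annihilates $F\omega$ for every symmetric $F$.

Call $Q\in R$ \emph{reduced} if its coefficients have no common divisor and it vanishes to first order along each component of its zero set in $\Lambda$. The space $\Lambda$ covers the torus with coordinate ring $R\otimes\bbC$. So the Nullstellensatz and Gauss's lemma show that a reduced $Q$ divides, in $R$, every element that vanishes on $\{Q=0\}$. The next lemma says the same about cycles. It is what turns removable singularities into smaller prefactors.

\begin{lemma}\label{lem:division}
Let $\Gamma\in H_N(\widehat\calM;\bbZ)$, and let $Z\subseteq\Lambda$ be the set on which $\int_\Gamma F\omega=0$ for all symmetric $F$. If $Z=\Lambda$, then $\Gamma=0$. If $Z$ contains the zero set of a reduced $Q$, then $\Gamma\in Q\cdot H_N(\widehat\calM;\bbZ)$.
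\end{lemma}
\begin{proof}
Take a CW model of $\calM$ with no cells of dimension above $N$, and let $C_\bullet$ be the cellular complex of its maximal abelian cover. The $C_n$ are free $R$-modules, and
\[
H_N(\widehat\calM;\bbZ)=\ker(C_N\to C_{N-1}),\qquad H_N(\calM;\bbC_\lambda)\subseteq C_N\otimes_R\bbC_\lambda.
\]
For $\lambda\in Z$, the image of $\Gamma$ in $H_N(\calM;\bbC_\lambda)$ is zero. So the coordinates of $\Gamma$ in a basis of $C_N$ vanish on $Z$. This proves the first claim. In the second case, every coordinate is divisible by $Q$. The chain $\Gamma/Q$ is a cycle because $C_{N-1}$ is torsion-free.
\end{proof}

We call the hyperplanes $\{\alpha_{S,p}=n\}$, $n\in\bbZ$, \emph{resonant}.

\begin{lemma}\label{lem:distinct}
The linear forms $\alpha_{\bk,p}$, for $\bk\neq0$ and $p\in P$, are nonzero on $\Lambda$ and pairwise nonproportional. Thus the hyperplanes $\{\alpha_{\bk,p}=n\}\subset\Lambda$ are distinct for distinct $(\bk,p,n)$.
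\end{lemma}
\begin{proof}
Given $(\bk,p)$ and $(\bk',p')$, choose $p_0\in P\setminus\{p,p'\}$. The $\alpha_{c,q}$ with $q\neq p_0$, together with the $\gamma_{c,d}$, are coordinates on $\Lambda$. We have
\[
\alpha_{\bk,p}=\sum_ck_c\alpha_{c,p}+\sum_ck_c(k_c-1)\gamma_{c,c}+2\sum_{c<d}k_ck_d\gamma_{c,d}.
\]
Proportionality forces $p'=p$ and $\bk'=t\bk$. If $t\neq1$, choose $c$ with $k_c>0$. Then $k_c'\neq k_c$, so $N_c\geq2$. Comparing coefficients of $\gamma_{c,c}$ gives $k_c'-1=k_c-1$, a contradiction.
\end{proof}

\section{Main construction}\label{sec:construction}

We first build a preliminary cycle, with the larger prefactor
\begin{equation}
\Delta^\sharp=\prod_{p\in P}\prod_{0\neq\bk\leq\mathbf N_p}\br{\alpha_{\bk,p}}.
\end{equation}
We decompose $\sigma$ into Hepp sectors \cite{Hepp}, whose coordinates are essentially those of the atlas in \cite[\S3]{Sus23}. In each coordinate we apply the usual one-variable regularization \cite{AK}.

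A \emph{sector} is specified by assigning to each $j$ one of the three pieces of $e_j$, and then, for each $p$, ordering the indices $j_1,\dots,j_k$ that were assigned an end at $p$. It is the part of $\sigma$ on which each $z_j$ lies in its assigned piece and $|w_p(z_{j_1})|\geq\cdots\geq|w_p(z_{j_k})|$ for every $p$. Let $\theta_j$ be the angle of the end assigned to $j$. We parametrize the sector by
\begin{equation}
w_p(z_{j_a})=e^{i\theta_{j_a}}u_1\cdots u_a,\qquad u_a\in(0,1],
\label{eq:sector}
\end{equation}
together with the variables on middle pieces. We give $u_a$ the \emph{label} $(\{j_a,\dots,j_k\},p)$. For a coordinate $u$ with label $(S,p)$, write $\alpha(u)=\alpha_{S,p}$.

Now let each $u$ range over the contractible set $K=[0,1]\cup\{|u|\leq1/2\}$. For $a<b$, the ratio
\[
w_p(z_{j_b})/w_p(z_{j_a})=e^{i(\theta_{j_b}-\theta_{j_a})}u_{a+1}\cdots u_b
\]
is never $1$. Indeed, it has modulus $1$ only if $u_{a+1}=\cdots=u_b=1$, and the two angles are different. Similarly, $z_{j_a}$ reaches the boundary of its disc only on its own track, so it avoids the other middle pieces. Thus \eqref{eq:sector} maps into $\calM_N$ as long as no $u$ is zero. Moreover, each factor $z_j-q$ or $z_l-z_j$ is a Laurent monomial in the $u$'s times a function with no zeros or poles for $u$'s in $K$.

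If $u$ has label $(S,p)$ with $p\neq\infty$, it occurs once in $z_j-p$ for $j\in S$, and once in $z_l-z_j$ for $j,l\in S$. If $p=\infty$, then $u^{-1}$ occurs once in every $z_j-q$ with $j\in S$, and once in $z_l-z_j$ whenever $\{j,l\}$ meets $S$. So, on each sector,
\begin{equation}
F\omega=g\prod_uu^{\alpha(u)+n(u)}\dd u,\qquad n(u)\in\bbZ.
\label{eq:normalform}
\end{equation}
Here $g$ is a form in the middle variables, holomorphic for $u$'s near $K$ and entire in $\lambda$.

For $\alpha\notin\bbZ$, define the twisted chain
\begin{equation}
\mathsf L_\alpha=[\tfrac12,1]+\frac1{e^{2\pi i\alpha}-1}\,\mathsf C,
\end{equation}
where $\mathsf C$ is the counterclockwise circle $|u|=1/2$, starting at $1/2$ on the branch of $u^\alpha$ used on the interval. Its boundary is the point $1$. If $g$ is holomorphic near $K$, $n\in\bbZ$ and $\Re\alpha+n>-1$, then Taylor expansion on $|u|\leq1/2$ gives
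\begin{equation}
\int_{\mathsf L_\alpha}u^{\alpha+n}g\dd u=\int_0^1u^{\alpha+n}g\dd u.
\label{eq:lasso}
\end{equation}
Define $\reg\sigma$ by replacing the range $(0,1]$ of every coordinate $u$ of every sector by $\mathsf L_{\alpha(u)}$, and summing over the sectors. Orientations and branches are inherited from $\sigma$.

\begin{proposition}\label{prop:reg}
The integral $\int_\sigma F\omega$ converges on a nonempty open set of exponents and extends meromorphically. Off the resonant hyperplanes, $\reg\sigma$ is a compact twisted cycle in $\calM_N$, and $I[F]=\int_{\reg\sigma}F\omega$. Moreover, there is $\Gamma^\sharp\in H_N(\widehat\calM;\bbZ)$ such that $\int_{\Gamma^\sharp}F\omega=\Delta^\sharp I[F]$ on $\Lambda$ for all symmetric $F$.
\end{proposition}
\begin{proof}
For each $j$, choose $p_j\in P$ at which $e_j$ has no end. The $\alpha_{j,p}$ with $p\neq p_j$ and the $\gamma_{j,l}$ are coordinates on the space of all exponents. If the former have large real parts and the latter are bounded, then all $\Re\alpha(u)$ are large. By \eqref{eq:normalform} the integral then converges, and by \eqref{eq:lasso} it equals $\int_{\reg\sigma}F\omega$. The last expression is meromorphic, with poles only on resonant hyperplanes.

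The boundary of $\reg\sigma$ consists of the faces $u_a=1$ and the faces at which a variable is at an endpoint of its middle piece. For $a\geq2$, the face $u_a=1$ is shared with the sector in which $j_{a-1}$ and $j_a$ are interchanged. The face $u_1=1$ is shared with the sector in which $j_1$ is assigned its middle piece, and this accounts for all faces of the second kind. In each case, the remaining coordinates of the two sectors have the same labels, and the two maps \eqref{eq:sector} agree on the face. The branches agree as well. The orientations are opposite, because the sectors are adjacent in $\sigma$. So $\partial\reg\sigma=0$.

Finally, restrict to $\Lambda$ and lift the pieces of $\reg\sigma$ to $\widehat\calM$, starting from the chosen lift of $\sigma$. The circle in the coordinate $u$ has monodromy $e^{2\pi i\alpha(u)}$, so the corresponding deck transformation is this element of $R$. Hence the same computation yields a cycle with coefficients in $R[1/\Delta^\sharp]$. Within one sector, the labels at a given $p$ have different cardinalities, and therefore different contents. So the denominator of each term divides $\Delta^\sharp$, and $\Gamma^\sharp=\Delta^\sharp\reg\sigma$ is an integral cycle.
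\end{proof}

By \eqref{eq:lasso}, the continuation agrees with the convergent integral wherever all of the powers in \eqref{eq:normalform} have real part greater than $-1$. We will use this without comment.

\begin{example}
Let $P=\{0,1,\infty\}$. Take $\ell$, $m$, $n$ tracks in the upper half-plane, running along $[-\infty,0]$, $[0,1]$, $[1,\infty]$ respectively. Along each interval, let tracks with larger index lie farther from the real axis. Suppose that all $\Re\gamma_{j,l}>0$ and that the exponents at the ends have large real parts. Cauchy's theorem moves $z_1$, then $z_2$, and so on, onto the real axis. For $j<l$ on the same interval, $z_l$ arrives from above after $z_j$ has become real, which produces $(x_l-x_j+i0)^{2\gamma_{j,l}}$. So $I[1]$ is the integral $I_{\ell,m,n}$ of \cite{Sus23}, up to the exponential factor coming from branch conventions. These tracks are banded whenever each color is confined to one interval.
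\end{example}

\section{Computation of residues}\label{sec:residues}

By Proposition~\ref{prop:reg} and Lemma~\ref{lem:distinct}, the poles of $I[F]$ on $\Lambda$ are simple. We now compute the residues coming from a fixed $p\in P$.

Use $w_p$ as a global coordinate, and call it $z$ again. Its pole lies in $P$, so $F\omega$ keeps its form, with the same exponent at each marked point. The only changes are that $F$ is multiplied by a symmetric invertible function, and the whole form by a nowhere vanishing entire function of $\lambda$. Thus, in this section and in \S\ref{sec:optimal}, we take $p=0$, with disc $\{|z|\leq1\}$.

Fix a content $0\neq\bk\leq\mathbf N_0$, with $k=\sum_ck_c$, and fix $\nu\in\bbZ$. Let
\[
\calH=\{\lambda\in\Lambda:\alpha_{\bk,0}+k+\nu=0\}.
\]
Let $E$ be a set of ends at $0$, lying on distinct tracks, whose index set $S$ has content $\bk$. When the variables $z_S$ lie on $E$ and are closer to $0$ than all the others, we can write $\Phi=\chi_E\Phi_S\Phi_{S^c}\Upsilon$. Here $\chi_E$ is the exponential of a linear function of $\lambda$, and
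\[
\Phi_S=\prod_{j\in S}z_j^{\alpha_{j,0}}\prod_{j,l\in S,\ j<l}(z_l-z_j)^{2\gamma_{j,l}},\qquad
\Upsilon=\prod_{j\in S}\prod_{q\neq0,\infty}\Big(1-\frac{z_j}q\Big)^{\alpha_{j,q}}\prod_{j\in S,\ l\notin S}\Big(1-\frac{z_j}{z_l}\Big)^{2\gamma_{j,l}}.
\]
The factor $\Phi_{S^c}$ is the function $\Phi$ for the remaining variables, with each $\alpha_{l,0}$ replaced by $\alpha_{l,0}+2\sum_{j\in S}\gamma_{j,l}$. Let $I_E[H]$ be the Dotsenko--Fateev integral of $H\Phi_{S^c}$ over the remaining tracks. We orient the ends in $E$ away from $0$, and absorb the resulting sign into $\chi_E$.

Expand $F\Upsilon$ under the scaling $z_S\mapsto uz_S$, as $u\to0$. The term of degree $\nu$ is a finite sum
\begin{equation}
\sum_nG_n(z_S)H_n(z_{S^c}).
\label{eq:expansion}
\end{equation}
The $G_n$ are regular on the configuration space of $\bbC^\times$ and homogeneous of degree $\nu$. The $H_n$ are regular, with coefficients polynomial in $\lambda$. If $F$ is symmetric, then averaging makes each $G_n$ invariant under the color-preserving permutations of $S$.

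Given such a $G$, write $z_j=e^{\xi_j}$ with $\xi_j=s_j+i\theta_j$, and put $f(\xi)=G\Phi_S\prod_{j\in S}z_j$. For $\lambda\in\calH$, the function $f$ is invariant under simultaneous translation of the $\xi_j$. Define
\begin{equation}
C_E[G]=\int_{\bbR^k/\bbR}f(s+i\theta)\dd s,
\label{eq:cone}
\end{equation}
where $\theta$ lists the angles of the ends in $E$. More precisely, we identify $\bbR^k/\bbR$ with $\{\max_js_j=0\}$ and divide it into $k!$ sectors. These have the coordinates $u_2,\dots,u_k$ of \eqref{eq:sector}, and $\mathrm ds=\prod_{a\geq2}\mathrm du_a/u_a$. Each $u_a$ is integrated over $\mathsf L_{\alpha(u_a)}$. So $C_E[G]$ is meromorphic on $\calH$. For $k=1$, it is the constant $f$.

\begin{lemma}\label{lem:residue}
As meromorphic functions on $\calH$,
\[
(\alpha_{\bk,0}+k+\nu)\,I[F]\Big|_{\calH}=\sum_E\chi_E\sum_nC_E[G_n]\,I_E[H_n],
\]
where $G_n,H_n$ are given by \eqref{eq:expansion} for the set $E$.
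\end{lemma}
\begin{proof}
Work near a point of $\calH$ lying on no other resonant hyperplane. A sector contributes to the pole only if it has a coordinate $u=u_a$ whose label $(S,0)$ has content $\bk$, and it has at most one such coordinate. Specifying such a sector amounts to specifying a set $E$, an ordering of $E$, and a sector of the remaining tracks.

Write $z_S=ru\zeta$, where $r=u_1\cdots u_{a-1}$ and $\zeta$ depends only on the coordinates after $u_a$. Only the circle in $\mathsf L_{\alpha(u)}$ contributes to the pole, and the expansion of $F\Upsilon$ converges on it. The term of degree $\mu$ contains $r,u$ through the factor $(ru)^\tau\dd u/u$, with $\tau=\alpha_{\bk,0}+k+\mu$. Its integral over the weighted circle is $(r/2)^\tau/\tau$. This is singular on $\calH$ only for $\mu=\nu$, and the residue is then $1$, independently of $r$.

What remains is a product of an integral over $\zeta$ and an integral over the other variables. The first is a sector of \eqref{eq:cone}. In the second, a label $(S\cup S',0)$ has exponent equal to $\alpha_{S,0}$ plus the exponent of $(S',0)$ for $\Phi_{S^c}$, and $\alpha_{S,0}$ is an integer on $\calH$. The exponents of labels at other points are unchanged. So the chains $\mathsf L$ are those defining $I_E$. Summing over sectors proves the formula.
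\end{proof}

The rays in \eqref{eq:cone} can be rotated, in the following sense. Suppose that $f$ is holomorphic for $\theta$ in a convex open set $\Theta$, and decays exponentially on $\bbR^k/\bbR$, locally uniformly in $\theta$. Then
\begin{equation}
\int_{\bbR^k/\bbR}f(s+i\theta)\dd s\quad\text{is independent of }\theta\in\Theta.
\label{eq:rotate}
\end{equation}
Indeed, $\partial_{\theta_j}f=i\partial_{s_j}f$ integrates to zero, and Cauchy's estimates justify differentiating under the integral.

\begin{proposition}\label{prop:vanish}
Suppose that $\bk$ has a single nonzero entry and that $k\nmid\nu$. Then $I[F]$ has no pole along $\calH$ for any symmetric $F$.
\end{proposition}

The idea is to rotate each ray onto the next one. This reproduces the integral, multiplied by a nontrivial root of unity. Compare the single-valuedness condition for products of screening operators in \cite{TK,Fel}.

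\begin{proof}
It suffices to show that $C_E[G]=0$ for symmetric $G$. Number the ends so that their angles lie in $\Theta=\{\theta_1<\cdots<\theta_k<\theta_1+2\pi\}$. Let $c$ be their color, and put $\gamma=\gamma_{c,c}$. On $\calH$ we have $\alpha_{c,0}+1+(k-1)\gamma=-\nu/k$. So, up to a nonzero factor depending only on $\lambda$,
\begin{equation}
f(\xi)=G(e^{\xi_1},\dots,e^{\xi_k})\,e^{-\frac\nu k\sum_j\xi_j}\prod_{j<l}\Big(\sin\frac{\xi_l-\xi_j}{2i}\Big)^{2\gamma}.
\label{eq:sines}
\end{equation}
For $\theta\in\Theta$, each sine has positive real part, and we use principal powers. If $\Re\gamma$ is sufficiently negative, then $f$ decays exponentially and \eqref{eq:rotate} applies.

The map $\xi\mapsto(\xi_2,\dots,\xi_k,\xi_1+2\pi i)$ preserves $\Theta$, the measure $\mathrm ds$, and $G$. It permutes the sines, because $\sin(\pi-x)=\sin x$. Hence it multiplies $f$ by $e^{-2\pi i\nu/k}\neq1$. By \eqref{eq:rotate}, the integral equals $e^{-2\pi i\nu/k}$ times itself, so it vanishes. The integral of \eqref{eq:sines} is a meromorphic function of $\gamma$ alone, so it vanishes identically.
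\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
We have $\Delta^\sharp=Q\Delta$, where
\[
Q=\prod_p\prod_c\prod_{k=1}^{N_{c,p}}\ \sum_{a=0}^{k-1}e^{2\pi ia(\alpha_{c,p}+(k-1)\gamma_{c,c})}.
\]
By Lemma~\ref{lem:distinct}, $Q$ is reduced. Its zero set is the union of the hyperplanes $\{\alpha_{\bk,p}=n\}$ for which $\bk\leq\mathbf N_p$ has a single nonzero entry $k$ and $k\nmid n$. By Proposition~\ref{prop:vanish}, $I[F]$ has no pole along any of them. So the entire function $\int_{\Gamma^\sharp}F\omega=\Delta^\sharp I[F]$ vanishes on $\{Q=0\}$ for every symmetric $F$. Lemma~\ref{lem:division} gives $\Gamma^\sharp=Q\Gamma$, and this $\Gamma$ satisfies \eqref{eq:main}. Uniqueness is the first claim of the same lemma.
\end{proof}

\begin{remark}
Take one color on $[0,1]$, and let $F$ be a symmetric Laurent polynomial. Splitting the cube into simplices shows that $I[F]$ is the Selberg integral with insertion $F$, multiplied by $\prod_{k=1}^N(1+t+\cdots+t^{k-1})$, where $t=e^{2\pi i\gamma}$. So a multiple of $\Gamma$ represents the Selberg integral whenever none of $\alpha+(k-1)\gamma$, $\beta+(k-1)\gamma$ for $1\leq k\leq N$, or $k\gamma$ for $2\leq k\leq N$, is an integer. This supplies a cycle on the whole domain considered in \cite[\S2.2]{Nak}.
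\end{remark}

\section{Optimality}\label{sec:optimal}

Suppose now that the tracks are banded. We show that every factor of $\Delta$ is forced by a pole of some $I[F]$. Changing branches does not affect poles, so we choose $\log z$ to be continuous across each strip.

\begin{lemma}\label{lem:h}
Let $\phi$ be a branch of a power of $z$ on the strip of color $c$. For every sufficiently large $m$, there is $h\in\calO(X)$, vanishing to order at least $m$ at both endpoints of the strip, such that $\int_{e_j}h\phi\dd z$ is nonzero and independent of $j\in B_c$.
\end{lemma}
\begin{proof}
Choose a M\"obius coordinate $y$ whose pole is a point of $P$ other than the two endpoints. Let $y_0,y_1$ be its values at the endpoints. For large $m$, the form $(y-y_0)^m(y-y_1)^m\phi\dd z$ is a finite nonzero measure on the closure of $e_j$, which is a Jordan arc. By Mergelyan's theorem \cite[Thm.\ 20.5]{Rud}, polynomials in $y$ are dense in the continuous functions on such an arc. So some polynomial multiple of this measure has nonzero integral. Independence of $j$ follows from Cauchy's theorem.
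\end{proof}

\begin{proposition}\label{prop:poles}
Let $0\neq\bk\leq\mathbf N_0$ and $n\in\bbZ$. Assume that $\bk$ is mixed or that $n=0$. Then there is a symmetric $F$ such that $I[F]$ has a pole along $\calH=\{\alpha_{\bk,0}=n\}$.
\end{proposition}

The plan is to choose $F$ so that each $E$ contributes a single term to the residue. We then evaluate at a point where all of these terms have nearly the same phase.

\begin{proof}
Let $\nu=-k-n$. Below we choose a symmetric $G$ of degree $\nu$, and a power $\phi_c$ of $z$ for each color. Let $h_c$ be given by Lemma~\ref{lem:h} for $\phi_c$, write $c(l)$ for the color of $l$, and put
\[
F=\sum_{S'\text{ of content }\bk}G(z_{S'})\prod_{l\notin S'}h_{c(l)}(z_l).
\]
The sets $E$ of \S\ref{sec:residues} correspond bijectively to the sets $S$ of content $\bk$. Under $z_S\mapsto uz_S$, each term with $S'\neq S$ contains a factor $h_{c(l)}(uz_l)$ with $l\in S$. It is therefore $O(u^{m-m_0})$, with $m_0$ depending only on $G$. Take $m>m_0+\nu$. Then \eqref{eq:expansion} is the single term $G(z_S)H$, where $H=\prod_{l\notin S}h_{c(l)}(z_l)$. By Lemma~\ref{lem:residue}, the residue is
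\[
\rho=\sum_E\chi_E\,C_E[G]\,I_E[H].
\]
We also take $m$ so large that $I_E[H]$ converges near the exponents used below. It remains to find a point of $\calH$ near which $\rho$ is holomorphic and nonzero.

\emph{Case 1: $\bk$ is mixed.} Choose a color $b$ with $k_b>0$, and let $S_b=S\cap B_b$. Set
\[
G=\prod_{j\in S}z_j^{-1}\cdot\sum_{j\in S_b}z_j^{-n}\cdot\prod_{j\in S_b,\ l\in S\setminus S_b}\Big(\frac{-z_jz_l}{(z_j-z_l)^2}\Big)^M.
\]
Let $\lambda_*\in\calH$ have $\alpha_{b,0}=n/k_b$, with all other exponents at finite points and all $\gamma_{c,d}$ equal to zero. Take $\phi_b=z^{n/k_b}$, and $\phi_c=1$ for $c\neq b$.

On distinct rays, $|z_jz_l|/|z_j-z_l|^2=O(e^{-|s_j-s_l|})$. The pairs $(j,l)$ in the last product form a connected graph on $S$, so that product is $O(e^{-M(\max s-\min s)})$. Hence, for large $M$, the integral $C_E[G]$ converges for $\lambda\in\calH$ near $\lambda_*$, and $\rho$ is holomorphic there.

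At $\lambda_*$, the function $f$ is holomorphic and decays exponentially for $\theta$ in
\[
\Theta=\{0<\theta_l-\theta_j<2\pi\ \text{ for all }j\in S_b,\ l\in S\setminus S_b\}.
\]
The ends of color $b$ are consecutive around $0$, so the angles of $E$ can be taken in $\Theta$. By \eqref{eq:rotate}, we may move them to $\theta_j=0$ for $j\in S_b$ and $\theta_l=\pi$ otherwise. There $f$ is positive. So $C_E[G](\lambda_*)$ is a positive number independent of $E$. At $\lambda_*$, the factor $\chi_E$ is an orientation sign independent of $E$, and
\begin{equation}
I_E[H]=\prod_c\Big(\int h_c\phi_c\dd z\Big)^{N_c-k_c}\neq0,
\label{eq:product}
\end{equation}
where each integral is along a track of color $c$. Thus $\rho(\lambda_*)\neq0$.

\emph{Case 2: $\bk$ has a single nonzero entry $k_b=k$, and $n=0$.} Take $G=\prod_{j\in S}z_j^{-1}$ and all $\phi_c=1$. If $k=1$, then $C_E[G]=1$, and $\rho(0)\neq0$ by \eqref{eq:product}.

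If $k\geq2$, let $\lambda_t\in\calH$ have $\gamma_{b,b}=-t$ and $\alpha_{b,0}=(k-1)t$, with all other exponents at finite points and all other $\gamma_{c,d}$ equal to zero. Here $t>0$ is small. By \eqref{eq:sines}, $f$ is a product of sines raised to the power $-2t$, times a constant that tends to $1$ as $t\to0$. So $C_E[G]$ converges near $\lambda_t$. The sines have positive real part, so the argument of $f$ is $O(t)$, uniformly in $s$. Hence $C_E[G](\lambda_t)$ is nonzero, with argument $O(t)$. As $t\to0$, the factors $\chi_E$ tend to a common sign, and the $I_E[H]$ tend to \eqref{eq:product}. For small $t$, all terms of $\rho(\lambda_t)$ therefore lie in one open half-plane, and $\rho(\lambda_t)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
The function $\Delta'I[F]$ is entire for each symmetric $F$. So $\Delta'$ vanishes on every hyperplane in Proposition~\ref{prop:poles}, at every marked point. This covers the zero sets of the mixed factors of $\Delta$. It also covers the hyperplanes $\{\alpha_{c,p}+(k-1)\gamma_{c,c}=0\}$. Elements of $R$ are periodic, so $\Delta'$ vanishes on their integer translates as well. Thus $\Delta'$ vanishes on $\{\Delta=0\}$. Since $\Delta$ is reduced by Lemma~\ref{lem:distinct}, we have $\Delta'=r\Delta$ with $r\in R$. Finally, $\Gamma'-r\Gamma$ has no nonzero periods, so it is zero by Lemma~\ref{lem:division}.
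\end{proof}

\section{Decoupling of the screening charges}

We now prove Theorem~\ref{thm:B}. Write $\omega_+\wedge\omega_-=\Phi_0\dd x\wedge\mathrm dy$. On the DF family, $F\omega=\Phi_0\vartheta$, where
\[
\vartheta=F\prod_{j,l}(x_j-y_l)^{-2}\dd x\wedge\mathrm dy.
\]
All forms in this section are algebraic, with coefficients in $A$, and $\nabla=\mathrm d+\mathrm d\log\Phi_0\wedge$.

\begin{proposition}\label{prop:reduction}
There are a symmetric $\widetilde F\in A\otimes\calO(Y)$ and an $(N-1)$-form $\psi$, regular on $\calM_N$, such that $\vartheta=\widetilde F\dd x\wedge\mathrm dy+\nabla\psi$.
\end{proposition}

It is well known that the residue of one screening current against the other is a total derivative; see for instance \cite[\S2.3]{Nak}. The point here is to remove all of the mixed poles simultaneously, with control of the coefficients. We do so by iterating the usual pole-order argument for the Gysin sequence.

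\begin{proof}
List the hypersurfaces $\{x_j=y_l\}\subset Y$ as $W_1,\dots,W_r$. Their complement is $\calM_N$. Two of them that share a variable are disjoint, since variables of the same color are distinct on $Y$. For $W_t=\{x_j=y_l\}$, put
\[
u_t=x_j-y_l,\qquad v_t=y_l-\gamma x_j.
\]
Since $1-\gamma$ is invertible in $A$, we can use $u_t,v_t$ as coordinates in place of $x_j,y_l$. Then $\partial/\partial u_t=(1-\gamma)^{-1}(\partial_{x_j}+\gamma\partial_{y_l})$.

For $0\leq m\leq r$ and $J\subseteq\{1,\dots,m\}$, let $\Omega_m(J)$ be the complex of regular forms, with differential $\nabla$, on
\[
\bigcap_{t\in J}W_t\ \setminus\bigcup_{t\leq m,\ t\notin J}W_t.
\]
The empty intersection is $Y$, and the complex is zero if this set is empty. For $t\leq m$ not in $J$, define $\Res_t:\Omega_m(J)\to\Omega_m(J\cup\{t\})$ as follows. Multiply by $\Phi_0/(\Phi_0|_{u_t=0})$, expand as a formal Laurent series in $u_t$ with the other coordinates fixed, and take the coefficient of $u_t^{-1}\mathrm du_t$, written on the left.

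Each $\Res_t$ anticommutes with $\nabla$. The $\Res_t$ also anticommute with one another. Indeed, when $W_s$ meets $W_t$, the functions $u_s,v_s,u_t,v_t$ belong to one coordinate system. Every other denominator is either invertible on $W_s\cap W_t$ or independent of $u_s,u_t$. So the double Laurent expansion does not depend on the order. We therefore have complexes
\[
T_m=\bigoplus_{J\subseteq\{1,\dots,m\}}\Omega_m(J),\qquad\text{with differential }\nabla+\sum_{t\leq m}\Res_t,
\]
in which a $q$-form in $\Omega_m(J)$ has degree $q+2|J|$. The complex $T_0$ consists of the regular forms on $Y$.

We claim that the inclusion $T_{m-1}\subset T_m$ is a quasi-isomorphism. Filter the quotient by $|J\setminus\{m\}|$. The graded pieces are direct sums of the cones of the maps
\[
\Res_m:\Omega_m(J)/\Omega_{m-1}(J)\to\Omega_m(J\cup\{m\}),\qquad J\subseteq\{1,\dots,m-1\}.
\]
The source consists of polar parts along $u=u_m=0$. The expansion used to define $\Res_m$ identifies it with the tensor product of $\Omega_m(J\cup\{m\})$ and the two-term complex
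\[
u^{-1}\bbC[u^{-1}]\xrightarrow{\ \mathrm d\ }u^{-1}\bbC[u^{-1}]\dd u.
\]
The cohomology of the latter is spanned by $\mathrm du/u$. So every cone is acyclic, which proves the claim. Hence $T_0\subset T_r$ is a quasi-isomorphism.

Next, $\vartheta\in\Omega_r(\varnothing)$ is a cocycle of $T_r$. We have $\nabla\vartheta=0$ for degree reasons. For $W_t=\{x_j=y_l\}$, write $\Phi_0\vartheta=u_t^{-2}Fg\dd x\wedge\mathrm dy$. By \eqref{eq:DF},
\begin{multline*}
(\partial_{x_j}+\gamma\partial_{y_l})\log g=\sum_{p\neq\infty}\Big(\frac{a_p}{x_j-p}-\frac{a_p}{y_l-p}\Big)+\sum_{j'\neq j}\Big(\frac{2\gamma}{x_j-x_{j'}}-\frac{2\gamma}{y_l-x_{j'}}\Big)\\
+\sum_{l'\neq l}\Big(\frac2{y_l-y_{l'}}-\frac2{x_j-y_{l'}}\Big),
\end{multline*}
which vanishes on $W_t$. Since $F$ is DF-symmetric, $\partial(Fg)/\partial u_t=0$ on $W_t$. This says that $\Res_t\vartheta=0$.

So $\vartheta$ is cohomologous in $T_r$ to some $\eta\in T_0$. The component of this relation in $\Omega_r(\varnothing)$ reads $\vartheta=\eta+\nabla\psi$. The group $\frakS$ commutes with $\nabla$ and acts on $\vartheta$ by the sign character. Averaging against that character makes $\eta=\widetilde F\dd x\wedge\mathrm dy$ with $\widetilde F$ symmetric.
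\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Being symmetric, $\widetilde F$ is a finite sum $\sum_nc_nF_n^+F_n^-$ of the required kind. Its construction did not involve the tracks.

Each $\alpha_{\bk,p}$ is nonconstant on the DF family, since the coefficient of some $a_q$ in it is $\pm(k_+-k_-/\gamma)$. So nonresonant exponents are dense in the family. Let $\lambda$ be one of them, and let $\lambda'$ be obtained from it by changing $\gamma_{+,-}$ from $-1$ to $0$. This changes $\Phi$ by a single-valued factor and each $\alpha_{S,p}$ by an integer. Hence $\reg\sigma$ is the same compact twisted cycle for both. By Propositions~\ref{prop:reg} and~\ref{prop:reduction} and Stokes' theorem,
\[
I[F](\lambda)=\int_{\reg\sigma}\Phi_0\vartheta=\int_{\reg\sigma}\widetilde F\,\omega_+\wedge\omega_-=\sum_nc_n\,I[F_n^+F_n^-](\lambda').
\]
Now consider the space of all exponents for which $\gamma_{j,l}=0$ whenever $j,l$ have different colors. It contains an open region of convergence, by the argument in Proposition~\ref{prop:reg}. In that region, Fubini's theorem gives $I[F_n^+F_n^-]=I_+[F_n^+]\,I_-[F_n^-]$. By analytic continuation, the same holds at $\lambda'$. This proves the first identity in \eqref{eq:decouple}. The second follows by applying Theorem~\ref{thm:A}(a) to each color.
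\end{proof}

\appendix
\section{Remark on the $N=2$ case}

Take two tracks along $[0,1]$. With one color, the prefactor of \cite{Sus23} and the optimal prefactor are, respectively,
\[
\br\alpha^2\br{2\alpha+2\gamma}\br\beta^2\br{2\beta+2\gamma}\qquad\text{and}\qquad\br\alpha\br{\alpha+\gamma}\br\beta\br{\beta+\gamma}.
\]
At $\alpha=-10/3$ and $\gamma=5/6$, the example from the introduction, the first vanishes identically in $\beta$ and the second does not.

With one variable of each color on the DF family, normalize $\Phi_0=x^a(1-x)^by^{a'}(1-y)^{b'}$, where $a'=-a/\gamma$ and $b'=-b/\gamma$. Applying $\partial_x+\gamma\partial_y$ to $\Phi_0/(x-y)$ shows that, for $F=1$, we can take
\[
\widetilde F=\frac1{\gamma-1}\Big(\frac a{xy}+\frac b{(1-x)(1-y)}\Big).
\]
Euler's Beta function satisfies $aB(a,b+1)=bB(a+1,b)$ and $B(a',b'+1)+B(a'+1,b')=B(a',b')$. So Theorem~\ref{thm:B} gives
\[
I[1]=\frac a{\gamma-1}\,B(a,b+1)\,B(a',b'),
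\]
which is the simplest two-charge case of the formula of Dotsenko and Fateev \cite{DF}. The mixed factors $\br{a+a'}$ and $\br{b+b'}$ are indeed not needed. The pole at $\gamma=1$ explains why that value is excluded from \eqref{eq:DF}.

\begin{thebibliography}{Sus24}
\bibitem[AK]{AK} K. Aomoto and M. Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.
\bibitem[Big]{Big} S. Bigelow, \emph{The Lawrence--Krammer representation}, arXiv:math/0204057.
\bibitem[BM]{BM} S. Bigelow and J. Martel, \emph{Quantum groups from homologies of configuration spaces}, arXiv:2405.06982.
\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DF]{DF} V. S. Dotsenko and V. A. Fateev, \emph{Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\leq1$}, Nucl. Phys. B 251 (1985), 691--734.
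\bibitem[EM]{EM} L. Eberhardt and S. Mizera, \emph{Lorentzian contours for tree-level string amplitudes}, arXiv:2403.07051.
\bibitem[Fel]{Fel} G. Felder, \emph{BRST approach to minimal models}, Nucl. Phys. B 317 (1989), 215--236.
\bibitem[FW]{FW} G. Felder and C. Wieczerkowski, \emph{Topological representations of the quantum group $U_q(sl_2)$}, Comm. Math. Phys. 138 (1991), 583--605.
\bibitem[Hep]{Hepp} K. Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966), 301--326.
\bibitem[Mil]{Mil} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.
\bibitem[Nak]{Nak} H. Nakano, \emph{Derivations on the triplet $W$-algebras with $\mathfrak{sl}_2$-symmetry}, arXiv:2604.25729.
\bibitem[Rud]{Rud} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.
\bibitem[Sus23]{Sus23} E. Sussman, \emph{The regularization of Dotsenko--Fateev integrals}, arXiv:2308.12900.
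\bibitem[Sus24]{Sus24} E. Sussman, \emph{The singularities of Selberg- and Dotsenko--Fateev-like integrals}, Ann. Henri Poincar\'e (2024), arXiv:2301.03750.
\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, \emph{Fock space representations of the Virasoro algebra: intertwining operators}, Publ. RIMS 22 (1986), 259--327.
\end{thebibliography}

\end{document}
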